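\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb}
\newcommand{\pf}[1]{\trivlist \item[\hskip\labelsep\it #1\ ]}
\newenvironment{proof}{\pf{Proof}}{\qquad$\square$\endtrivlist}
\newenvironment{remarks}{\pf{Remarks}\begin{enumerate}}{\end{enumerate}\endtrivlist}
\newenvironment{example}{\pf{Example}}{\endtrivlist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newenvironment{definition}{\begin{df}\rm}{\end{df}}
\newcommand{\comps}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\posints}{{\mathbb N}}
\newcommand{\QSL}{\mathit{QSL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\UPF}{\operatorname{UPF}}
\newcommand{\M}{{\cal M}}
\newcommand{\cb}{\mathrm{cb}}
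\newcommand{\un}[1]{|\!|\!| #1 |\!|\!|}

\title{Multipliers of Fig\`a-Talamanca--Herz algebras, the $p$-analog of the Fourier--Stieltjes algebra, and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group, let $p \in (1,\infty)$, and let $B_p(G)$ be Runde's $p$-analog of the Fourier--Stieltjes algebra. We prove Runde's conjecture that $B_p(G)$ is the multiplier algebra of the Fig\`a-Talamanca--Herz algebra $A_p(G)$ only if $G$ is amenable. In fact, if $G$ is not amenable, then even some completely bounded multiplier of $A_p(G)$ lies outside $B_p(G)$, which settles a problem of Daws. We also show that $G$ is amenable if and only if $A_p(G)$ is closed in either of the two multiplier algebras. Finally, for $p \neq 2$, the space $B_p(G)$ may contain $c_0$, which disproves a conjecture of Daws on its cotype.
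\end{abstract}

\section*{Introduction}

In \cite{Run}, V.\ Runde associated with each locally compact group $G$ and each $p \in (1,\infty)$ a commutative Banach algebra $B_p(G)$. Its elements are the coefficient functions of the isometric representations of $G$ on quotients of subspaces of $L_{p'}$-spaces, where $\frac{1}{p} + \frac{1}{p'} = 1$. For $p = 2$, this is the Fourier--Stieltjes algebra $B(G)$ of \cite{Eym}. The algebra $B_p(G)$ contains the Fig\`a-Talamanca--Herz algebra $A_p(G)$ as an ideal. The final theorem of \cite{Run} says that, for amenable $G$,
\[
  \PF_{p'}(G)^\ast = B_p(G) = \M(A_p(G)),
\]
where $\PF_{p'}(G)$ is the algebra of $p'$-pseudofunctions and $\M(A_p(G))$ is the multiplier algebra of $A_p(G)$. The paper ends with the conjecture that each of these two equalities characterizes amenability.

For the first equality, this follows from work of E.\ Gardella and H.\ Thiel (\cite{GT}). For the second one, the case $p=2$ is classical: it is due to C.\ Nebbia for discrete groups (\cite{Neb}) and to V.\ Losert in general (\cite{Los}). Losert also proved that the Fourier algebra $A(G)$ is closed in $\M(A(G))$ only if $G$ is amenable.

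More is true for $p=2$. Between $B(G)$ and $\M(A(G))$ lies the algebra $\M_\cb(A(G))$ of completely bounded multipliers, and $B(G) = \M_\cb(A(G))$ already forces $G$ to be amenable. M.\ Bo\.zejko showed this for discrete groups (\cite{Boz}); the general case is an unpublished result of Losert (see \cite[Section 8.3]{Daw}). In \cite{Daw}, M.\ Daws introduced $\M_\cb(A_p(G))$ for arbitrary $p$ and raised the problem of whether $B_p(G) = \M_\cb(A_p(G))$ implies amenability. As far as we know, this problem and the second half of Runde's conjecture have been open for every $p \neq 2$, even for discrete groups.

We solve both. For every locally compact group $G$ and every $p \in (1,\infty)$, each of the following turns out to be equivalent to the amenability of $G$ (Theorem \ref{main}):
\begin{itemize}
\item $B_p(G) = \M(A_p(G))$.
\item $B_p(G) = \M_\cb(A_p(G))$.
\item $B_p(G)$ contains the closure of $A_p(G)$ in $\M_\cb(A_p(G))$.
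\item $A_p(G)$ is closed in $\M(A_p(G))$.
\item $A_p(G)$ is closed in $\M_\cb(A_p(G))$.
\end{itemize}
No structure theory of locally compact groups is used. The argument covers $p=2$, and thus also provides a short proof of Losert's unpublished theorem.

Bo\.zejko's proof rests on the fact that $B(G)$ has cotype $2$, and Daws conjectured that $B_p(G)$ has cotype $\max\{p,p'\}$. This is false for every $p \neq 2$ (Theorem \ref{cotype}), so that a different approach is needed. Ours has two ingredients. From a boundary action of a non-amenable group, we obtain ``towers'', which yield upper bounds for multiplier norms. Lower bounds for the norm of $B_p(G)$ come from measures of Rudin--Shapiro type whose norms can be controlled in all representations at once.

\section{Multipliers of $A_p(G)$}

We keep the conventions of \cite{Run}. Throughout, $G$ is a locally compact group with identity $e$, and $p'$ is the exponent dual to $p$. We write $|V|$ for the left Haar measure of a set $V$ and $\# S$ for the cardinality of a finite set $S$. Dual pairings are bilinear.

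A {\it $\QSL_q$-space\/} is a Banach space isometric to a quotient of a subspace of an $L_q$-space. If $E$ is such a space and $v = (v_{ji})$ is a scalar $n \times m$ matrix, then
\begin{equation} \label{matrix}
  \left( \sum_{j=1}^n \left\| \sum_{i=1}^m v_{ji} \xi_i \right\|^q \right)^{1/q} \leq \| v \|_{\ell_q^m \to \ell_q^n} \left( \sum_{i=1}^m \| \xi_i \|^q \right)^{1/q} \qquad (\xi_1, \ldots, \xi_m \in E).
\end{equation}
Indeed, this is clear for $L_q$-spaces by integration, and it passes to subspaces and quotients.

By $\Rep_q(G)$, we mean the class of strongly continuous representations $(\pi,E)$ of $G$ by invertible isometries on $\QSL_q$-spaces. The norm of $f \in B_p(G)$ is the infimum of $\sum_n \| \xi_n \| \| \phi_n \|$ over all expansions
\[
  f(x) = \sum_{n=1}^\infty \langle \pi_n(x) \xi_n, \phi_n \rangle \qquad (x \in G)
\]
with $(\pi_n,E_n) \in \Rep_{p'}(G)$, $\xi_n \in E_n$, and $\phi_n \in E_n^\ast$. Admitting only the left regular representation $(\lambda_{p'}, L_{p'}(G))$, one obtains $A_p(G)$ and its norm. The algebra $\M(A_p(G))$ consists of the bounded continuous functions $f$ with $f A_p(G) \subset A_p(G)$; it carries the operator norm.

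We identify a finitely supported function $h \!: G \to \comps$ with the measure $\sum_x h(x) \delta_x$, and we put
\[
  \pi(h) := \sum_{x} h(x) \pi(x) \qquad\text{and}\qquad \un{h}_q := \sup \{ \| \pi(h) \| : (\pi,E) \in \Rep_q(G) \}.
\]
The norm $\un{\cdot}_q$ is submultiplicative for convolution, and
\begin{equation} \label{test}
  \left| \sum_x h(x) f(x) \right| \leq \un{h}_{p'} \| f \|_{B_p(G)} \qquad (f \in B_p(G)).
\end{equation}

\begin{definition} \label{cbdef}
Let $p \in (1,\infty)$. A function $f \!: G \to \comps$ belongs to $\M_\cb(A_p(G))$ if there are a $\QSL_{p'}$-space $E$ and bounded continuous maps $\alpha \!: G \to E$ and $\beta \!: G \to E^\ast$ such that
\[
  f(x^{-1}y) = \langle \alpha(y), \beta(x) \rangle \qquad (x,y \in G).
\]
The infimum of $\| \alpha \|_\infty \| \beta \|_\infty$ over all such factorizations is denoted by $\| f \|_\cb$.
\end{definition}

\begin{remarks}
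\item By \cite[Section 8]{Daw}, where the r\^oles of $p$ and $p'$ are interchanged, these are exactly the multipliers of $A_p(G)$ that are completely bounded in the sense of $p'$-operator spaces, and $\| \cdot \|_\cb$ is the completely bounded norm. In particular, $\M_\cb(A_p(G))$ is a Banach space contained contractively in $\M(A_p(G))$. A coefficient function $\langle \pi(\cdot)\xi,\phi \rangle$ factors by means of $\alpha(y) = \pi(y)\xi$ and $\beta(x) = \pi(x^{-1})^\ast \phi$. Hence, there are contractive inclusions
\begin{equation} \label{chain}
  A_p(G) \subset B_p(G) \subset \M_\cb(A_p(G)) \subset \M(A_p(G)).
\end{equation}
All four norms dominate the supremum norm.
\item A $\QSL_{p'}$-space is reflexive, and its dual is a $\QSL_p$-space. Consequently, $f \mapsto \check{f}$, where $\check{f}(x) := f(x^{-1})$, maps each space in (\ref{chain}) isometrically onto its counterpart for $p'$.
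\end{remarks}

\section{Towers in non-amenable groups}

Non-amenability will enter our proofs only through the following notion.

\begin{definition} \label{towerdef}
A finite set $S \subset G$ {\it carries a tower\/} if there are a set $Y \subset G$ and a neighborhood $W$ of $e$ such that:
\begin{enumerate}
\item[(a)] the sets $YWs$ with $s \in S$ are pairwise disjoint;
\item[(b)] for each $\epsilon \in (0,1)$, there is a finitely supported probability measure $\mu$, with support in $Y$, such that $\mu(x^{-1}Y) \geq 1-\epsilon$ for all $x \in G$.
\end{enumerate}
\end{definition}

\begin{example}
In the free group on $a$ and $b$, the set $\{ a, a^2, \ldots, a^m \}$ carries a tower. Let $W = \{ e \}$, let $Y$ consist of the reduced words ending in $b$, and let $\mu$ be uniform on $\{ ab, a^2b, \ldots, a^N b \}$ with $N \geq \frac{1}{\epsilon}$. For each $x$, there is at most one $k$ with $xa^kb \notin Y$.
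\end{example}

To produce towers in general, we use boundaries in the sense of H.\ Furstenberg. A {\it $G$-boundary\/} is a compact Hausdorff space $X$ with a jointly continuous, minimal, and strongly proximal action of $G$. This means that the weak$^\ast$ closure of the orbit of any Radon probability measure $\nu$ on $X$ contains all point masses. In particular,
\begin{equation} \label{proximal}
  \sup_{g \in G} \int_X \chi(g\eta) \, d\nu(\eta) = \max \chi \qquad (\chi \in {\cal C}(X,\reals)).
\end{equation}
If $G$ is not amenable, there is a $G$-boundary with more than one point (\cite[Theorem III.3.1]{Gla}). Such a boundary is infinite, for otherwise the uniform measure would violate (\ref{proximal}).

The separation argument in the next proof is the one by which Powers' averaging property is derived from boundary actions (\cite{Haa}, \cite{Ken}). A related, more restrictive notion of towers is studied in \cite{GGKN}.

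\begin{lemma} \label{towerlem}
Let $X$ be a $G$-boundary, let $\omega \in X$, and let $S \subset G$ be a finite set such that the points $s^{-1}\omega$ with $s \in S$ are distinct. Then $S$ carries a tower.
\end{lemma}
\begin{proof}
By joint continuity, there are an open neighborhood $U$ of $\omega$ and a symmetric neighborhood $W$ of $e$ such that the sets $s^{-1}WU$ with $s \in S$ are pairwise disjoint. Put
\[
  Y := \{ z \in G : z^{-1}\omega \in U \}.
\]
If $x \in YWs$, then $x^{-1}\omega \in s^{-1}WU$. This proves (a).

Let $\epsilon \in (0,1)$, and choose a continuous $\chi \!: X \to [0,1]$ that vanishes off $U$ and satisfies $\chi(\omega) = 1$. Let $K$ be the convex hull of the functions $\eta \mapsto \chi(g^{-1}\eta)$ with $g \in G$, and let
\[
  O := \left\{ u \in {\cal C}(X,\reals) : u > 1 - \tfrac{\epsilon}{2} \right\}.
\]
Assume that $K$ misses the open convex set $O$. The Hahn--Banach theorem then gives a real Radon measure $\nu \neq 0$ with $\sup_{u \in K} \int u \, d\nu \leq \inf_{u \in O} \int u \, d\nu$. Being bounded below on $O$, the measure $\nu$ is positive, so that we may normalize it to be a probability measure. The infimum then equals $1 - \frac{\epsilon}{2}$, which contradicts (\ref{proximal}).

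Hence, there is a finitely supported probability measure $\mu_0$ on $G$ such that
\[
  \sum_g \mu_0(g) \chi(g^{-1}\eta) > 1 - \frac{\epsilon}{2} \qquad (\eta \in X).
\]
Taking $\eta = x^{-1}\omega$, we get $\mu_0(x^{-1}Y) > 1 - \frac{\epsilon}{2}$ for all $x \in G$. Let $\mu$ be the normalized restriction of $\mu_0$ to $Y$. Then $\mu(x^{-1}Y) \geq \mu_0(Y \cap x^{-1}Y) \geq 1 - \epsilon$ for all $x \in G$, which is (b).
\end{proof}

\begin{proposition} \label{towerprop}
Let $G$ be non-amenable. Then there is a sequence $(c_n)_{n=1}^\infty$ in $G$ such that, for each $n$, the $2^n$ products $c_1^{i_1} \cdots c_n^{i_n}$ with $i_1, \ldots, i_n \in \{ 0,1 \}$ are distinct and form a set $S_n$ that carries a tower.
\end{proposition}
\begin{proof}
Let $X$ be an infinite $G$-boundary, fix $\omega \in X$, and put $S_0 := \{ e \}$. Suppose that $c_1, \ldots, c_n$ have been found such that $B := S_n^{-1}\omega$ has $2^n$ points. Apply (\ref{proximal}) to the uniform measure on $B$ and to a continuous $\chi \!: X \to [0,1]$ that has maximum $1$ and vanishes on $B$. We obtain $g \in G$ for which the integral exceeds $1 - 2^{-n}$, so that $gB \cap B = \varnothing$. With $c_{n+1} := g^{-1}$, the set $S_{n+1}^{-1} \omega = B \cup gB$ has $2^{n+1}$ points. The claim now follows from Lemma \ref{towerlem}.
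\end{proof}

\section{Flat measures acting on $\QSL_q$-spaces}

In view of (\ref{test}), we look for finitely supported functions $h$ for which $\un{h}_q$ is comparable to the $\ell_q$-norm of $h$. The first supply comes from the classical Rudin--Shapiro recursion (\cite{Rud}).

\begin{lemma} \label{RS}
Let $q \in (1,2]$, let $c_1, \ldots, c_n \in G$ be such that the products $c_1^{i_1} \cdots c_n^{i_n}$ with $i_1, \ldots, i_n \in \{ 0,1 \}$ are distinct, and let $S_n$ be the set of these products. Then there is $b \!: S_n \to \{ -1,1 \}$ with $\un{b}_q \leq 2^{1/q'} 2^{n/q}$.
\end{lemma}
\begin{proof}
Let $P_0 := Q_0 := \delta_e$, and define
\[
  P_{k+1} := P_k + Q_k \ast \delta_{c_{k+1}} \qquad\text{and}\qquad Q_{k+1} := P_k - Q_k \ast \delta_{c_{k+1}}.
\]
Then $P_k$ and $Q_k$ have support $S_k$ and take the values $\pm 1$ there. We claim that, for $(\pi,E) \in \Rep_q(G)$,
\[
  \| \pi(P_k) \xi + \pi(Q_k) \zeta \| \leq 2^{1/q'} 2^{k/q} \left( \| \xi \|^q + \| \zeta \|^q \right)^{1/q} \qquad (\xi,\zeta \in E).
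\]
For $k=0$, this is H\"older's inequality. For the induction step, observe that
\[
  \pi(P_{k+1}) \xi + \pi(Q_{k+1}) \zeta = \pi(P_k)(\xi + \zeta) + \pi(Q_k) \pi(c_{k+1}) (\xi - \zeta)
\]
and that $\| \xi + \zeta \|^q + \| \xi - \zeta \|^q \leq 2 ( \| \xi \|^q + \| \zeta \|^q )$ by Clarkson's scalar inequality and (\ref{matrix}). Now put $b := P_n$, and take $\zeta = 0$.
\end{proof}

We shall also need such an $h$ whose modulus is built from a prescribed measure $\mu$, with a bound that does not depend on the size of the support of $\mu$. For $q < 2$, this is possible because the dimension of $\ell_q^{2n}$ can be halved by a flat matrix at almost no cost.

\begin{lemma} \label{halving}
Let $q \in (1,2)$, and let $n = 2^k$ with $k \geq 0$. Then there is an $n \times 2n$ matrix $v$, all of whose entries have modulus $n^{-1/q}$, such that
\[
  \| v \|_{\ell_q^{2n} \to \ell_q^n} \leq \left( 1 + n^{\frac{1}{2} - \frac{1}{q}} \right)^{1/2}.
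\]
\end{lemma}
\begin{proof}
We use the familiar pair of mutually unbiased bases
\[
  A := \begin{pmatrix} 1 & 1 \\ 1 & -1 \end{pmatrix}^{\otimes k} \qquad\text{and}\qquad B := \begin{pmatrix} 1 & 1 \\ i & -i \end{pmatrix}^{\otimes k}.
\]
These matrices have unimodular entries, and $A^\ast A = B^\ast B = nI$. The unitary matrix $U := \frac{1}{n} A^\ast B$ has entries of modulus $n^{-1/2}$. Interpolating between $\| U \|_{\ell_1 \to \ell_\infty} = n^{-1/2}$ and $\| U \|_{\ell_2 \to \ell_2} = 1$, we get $\| U \|_{\ell_q \to \ell_{q'}} \leq n^{\frac{1}{2} - \frac{1}{q}}$.

Let $v$ be the block matrix $n^{-1/q} ( A \;\, B )$, and let $y,z \in \comps^n$ with $\| y \|_q^q + \| z \|_q^q = 1$. Since $q < 2$, we have $\| y \|_2^2 + \| z \|_2^2 \leq 1$ and $2 \| y \|_q \| z \|_q \leq \| y \|_q^2 + \| z \|_q^2 \leq 1$. H\"older's inequality thus gives
\[
  \| v(y,z) \|_q^2 \leq \frac{1}{n} \| Ay + Bz \|_2^2 = \| y \|_2^2 + \| z \|_2^2 + 2 \operatorname{Re} (y^\ast U z) \leq 1 + n^{\frac{1}{2} - \frac{1}{q}},
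\]
as claimed.
\end{proof}

For $q \in (1,2)$, the product
\[
  \kappa_q := \prod_{j=0}^\infty \left( 1 + 2^{-j \left( \frac{1}{q} - \frac{1}{2} \right)} \right)^{1/2}
\]
converges. We write $\kappa_{q,k}$ for the product of its first $k$ factors.

\begin{proposition} \label{rows}
Let $G$ be infinite, let $q \in (1,2)$, let $k \geq 0$, and let $F \subset G$ be finite and non-empty. Then there are a finite set $C \subset G$ and functions $r_1, \ldots, r_{2^k} \!: C \to \comps$ such that:
\begin{enumerate}
\item[\rm (i)] the sets $cF$ with $c \in C$ are pairwise disjoint;
\item[\rm (ii)] $|r_i(c)| = (\# C)^{-1/q}$ for all $i$ and all $c \in C$;
\item[\rm (iii)] for all $(\pi,E) \in \Rep_q(G)$ and $\xi_1, \ldots, \xi_{2^k} \in E$,
\[
  \left\| \sum_{i} \pi(r_i) \xi_i \right\| \leq \kappa_{q,k} \left( \sum_{i} \| \xi_i \|^q \right)^{1/q}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $k$, for all $F$ simultaneously. For $k=0$, take $C = \{ e \}$ and $r_1 = \delta_e$.

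Suppose that the claim holds for $k$, and let $n := 2^k$. As $G$ is infinite, there are $d_1, \ldots, d_n \in G$ such that $d_1F, \ldots, d_nF$ are pairwise disjoint. The induction hypothesis, applied to $d_1F \cup \cdots \cup d_nF$, yields a set $C'$ and functions $r'_1, \ldots, r'_n$. The sets $cd_jF$ with $c \in C'$ and $j = 1, \ldots, n$ are then pairwise disjoint. Hence, $C := C' \{ d_1, \ldots, d_n \}$ satisfies (i), and $\# C = n \cdot \# C'$. With $v$ as in Lemma \ref{halving}, define
\[
  r_i := \sum_{j=1}^n v_{ji} \, r'_j \ast \delta_{d_j} \qquad (i = 1, \ldots, 2n).
\]
Since $r_i(cd_j) = v_{ji} r'_j(c)$, we have (ii). Finally,
\[
  \sum_{i=1}^{2n} \pi(r_i) \xi_i = \sum_{j=1}^n \pi(r'_j) \pi(d_j) \sum_{i=1}^{2n} v_{ji} \xi_i.
\]
Each $\pi(d_j)$ is an isometry, so that (iii) follows from the induction hypothesis, (\ref{matrix}), and Lemma \ref{halving}.
\end{proof}

\section{$B_p(G)$ and $\M_\cb(A_p(G))$}

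We first turn towers into multipliers. As with the Littlewood functions used in \cite{Boz}, the kernel $f(x^{-1}y)$ is split into two parts, neither of which has to be translation invariant.

\begin{lemma} \label{multlem}
Let $p \in (1,\infty)$, let $S \subset G$ have $m \geq 1$ elements, and let $Y$ and $W$ satisfy Definition {\rm \ref{towerdef}(a)}. Let $T \subset G$ be a finite set such that $(t,s) \mapsto ts$ is injective on $T \times S$, and let $b \!: S \to \{ -1,1 \}$. Then there are compactly supported functions $f_t \in A_p(G)$, for $t \in T$, such that:
\begin{enumerate}
\item[\rm (i)] for $t,t' \in T$ and $s \in S$, we have $f_t(t's) = b(s)$ if $t' = t$, and $f_t(t's) = 0$ otherwise;
\item[\rm (ii)] $\left\| \sum_{t \in T} a(t) f_t \right\|_\cb \leq 2$ holds whenever $a \!: T \to \comps$ satisfies
\begin{equation} \label{acond}
  \sum_{t \in T} |a(t)|^p = 1 \qquad\text{and}\qquad \sum_{t \in T, \; xt \notin Y} |a(t)|^p \leq m^{-p} \quad (x \in G).
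\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an open, relatively compact neighborhood $V$ of $e$ such that $VV^{-1} \subset W$ and
\[
  t^{-1}t's's^{-1} \notin VV^{-1} \qquad \text{for all distinct $(t,s),(t',s') \in T \times S$}.
\]
In particular, the sets $tV$ with $t \in T$ are pairwise disjoint. The function $\psi(x) := |xV \cap V|/|V|$ equals $1$ at $e$ and vanishes off $VV^{-1}$. Therefore, the compactly supported functions
\[
  f_t(x) := \sum_{s \in S} b(s) \psi(t^{-1}xs^{-1}) \qquad (x \in G)
\]
satisfy (i). For $x,y \in G$, let
\[
  \alpha(y) := |V|^{-1/p'} \sum_{s \in S} b(s) 1_{ys^{-1}V} \in L_{p'}(G) \qquad\text{and}\qquad \beta_t(x) := |V|^{-1/p} 1_{xtV} \in L_p(G).
\]
Since $\alpha(y) = \lambda_{p'}(y)\alpha(e)$ and $\beta_t(x) = \lambda_p(x) \beta_t(e)$, these maps are continuous. By the left invariance of Haar measure,
\[
  \langle \alpha(y), \beta_t(x) \rangle = \sum_{s \in S} b(s) \frac{|ys^{-1}V \cap xtV|}{|V|} = f_t(x^{-1}y).
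\]
Taking $x = e$, we see that $f_t \in A_p(G)$.

Now let $a$ satisfy (\ref{acond}), and put $f := \sum_t a(t) f_t$ and $\beta := \sum_t a(t) \beta_t$. Then
\[
  \| \alpha(y) \|_{p'} \leq m \qquad\text{and}\qquad \| \beta(x) \|_p = 1 \qquad (x,y \in G).
\]
Consider the open set $\Omega := YV$. If $ys^{-1}V$ meets $\Omega$, then $y \in YVV^{-1}s \subset YWs$. For given $y$, this happens for at most one $s \in S$, so that
\[
  \| 1_\Omega \alpha(y) \|_{p'} \leq 1 \qquad (y \in G).
\]
If $xt \in Y$, then $xtV \subset \Omega$. Hence, (\ref{acond}) implies that
\[
  \| 1_{G \setminus \Omega} \beta(x) \|_p \leq \frac{1}{m} \qquad (x \in G).
\]
Let $E$ be the $\ell_{p'}$-direct sum of two copies of $L_{p'}(G)$, and define continuous maps into $E$ and $E^\ast$ by
\[
  \tilde{\alpha}(y) := \left( 1_\Omega \alpha(y), \, m^{-1} \alpha(y) \right) \qquad\text{and}\qquad \tilde{\beta}(x) := \left( \beta(x), \, m 1_{G \setminus \Omega} \beta(x) \right).
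\]
Then $\langle \tilde{\alpha}(y), \tilde{\beta}(x) \rangle = \langle \alpha(y), \beta(x) \rangle = f(x^{-1}y)$ for all $x,y \in G$, and thus
\[
  \| f \|_\cb \leq \| \tilde{\alpha} \|_\infty \| \tilde{\beta} \|_\infty \leq 2^{1/p'} 2^{1/p} = 2.
\]
This proves (ii).
\end{proof}

Proposition \ref{rows} is not available for $q=2$. In that case, we use instead that duals of $C^\ast$-algebras have cotype $2$ (\cite{TJ}). Since $B_2(G) = B(G) = C^\ast(G)^\ast$, there is thus $\gamma > 0$ such that, for any $u_1, \ldots, u_l \in B(G)$,
\begin{equation} \label{cotwo}
  \max_{\sigma_1, \ldots, \sigma_l = \pm 1} \left\| \sum_{i=1}^l \sigma_i u_i \right\|_{B(G)} \geq \gamma \left( \sum_{i=1}^l \| u_i \|_{B(G)}^2 \right)^{1/2}.
\end{equation}

\begin{theorem} \label{gap}
Let $G$ be a non-amenable locally compact group, let $p \in (1,\infty)$, and let $N > 0$. Then there is $f \in A_p(G)$ with compact support such that $\| f \|_\cb \leq 2$ and $\| f \|_{B_p(G)} \geq N$.
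\end{theorem}
\begin{proof}
By the second remark after Definition \ref{cbdef}, we may suppose that $p \geq 2$, so that $q := p' \leq 2$. Let $n \in \posints$ and $m := 2^n$. By Proposition \ref{towerprop} and Lemma \ref{RS}, there are a set $S$ of $m$ elements that carries a tower and a function $b \!: S \to \{ -1,1 \}$ with
\begin{equation} \label{bnorm}
  \un{b}_q \leq 2^{1/p} m^{1/q}.
\end{equation}
Let $Y$, $W$, and $\mu$ be as in Definition \ref{towerdef} for $\epsilon = m^{-p}$, and let $D = \{ g_1, \ldots, g_l \}$ be the support of $\mu$. Since $D \subset Y$, the map $(g,s) \mapsto gs$ is injective on $D \times S$.

Suppose first that $p > 2$. Apply Proposition \ref{rows} with $F := DS$ and $2^k \geq l$ to obtain $C$ and $r_1, \ldots, r_{2^k}$. Then $(c,g,s) \mapsto cgs$ is injective on $C \times D \times S$. Put $T := CD$ and
\[
  h := \sum_{i=1}^l \mu(g_i)^{1/q} \, r_i \ast \delta_{g_i}.
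\]
The support of $h$ is $T$, and
\[
  |h(cg)|^q = \frac{\mu(g)}{\# C} \qquad (c \in C, \, g \in D).
\]
Given $(\pi,E) \in \Rep_q(G)$ and $\xi \in E$, use Proposition \ref{rows}(iii) with $\xi_i := \mu(g_i)^{1/q} \pi(g_i) \xi$ for $i \leq l$ and $\xi_i := 0$ for $i > l$. This shows that $\un{h}_q \leq \kappa_q$.

Define $a(t) := |h(t)|^q / h(t)$ for $t \in T$. Then $|a|^p = ah = |h|^q$ has sum $1$, and
\[
  \sum_{t \in T, \; xt \notin Y} |a(t)|^p = \frac{1}{\# C} \sum_{c \in C} \left( 1 - \mu \left( (xc)^{-1}Y \right) \right) \leq m^{-p} \qquad (x \in G).
\]
By Lemma \ref{multlem}, the function $f := \sum_t a(t) f_t \in A_p(G)$ has compact support and satisfies $\| f \|_\cb \leq 2$, as well as $f(ts) = a(t)b(s)$ for $t \in T$ and $s \in S$. From (\ref{test}) and (\ref{bnorm}), we get
\[
  m = \sum_{t \in T} \sum_{s \in S} h(t) b(s) f(ts) \leq \un{h \ast b}_q \| f \|_{B_p(G)} \leq \kappa_q 2^{1/p} m^{1/q} \| f \|_{B_p(G)},
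\]
that is, $\| f \|_{B_p(G)} \geq \kappa_q^{-1} (m/2)^{1/p}$.

Suppose now that $p = 2$, and apply Lemma \ref{multlem} with $T := D$. For $t \in T$, we have
\[
  m = \sum_{s \in S} b(s) f_t(ts) \leq \un{\delta_t \ast b}_2 \| f_t \|_{B(G)} \leq (2m)^{1/2} \| f_t \|_{B(G)}.
\]
By (\ref{cotwo}), there are signs $\sigma_t$ such that $f := \sum_t \sigma_t \mu(t)^{1/2} f_t$ satisfies $\| f \|_{B(G)} \geq \gamma (m/2)^{1/2}$. Since $a(t) := \sigma_t \mu(t)^{1/2}$ satisfies (\ref{acond}), we also have $\| f \|_\cb \leq 2$.

In either case, $\| f \|_{B_p(G)} \geq N$ holds for sufficiently large $n$.
\end{proof}

Our main result follows:

\begin{theorem} \label{main}
For a locally compact group $G$ and $p \in (1,\infty)$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $G$ is amenable;
\item[\rm (ii)] $B_p(G) = \M(A_p(G))$;
\item[\rm (iii)] $B_p(G) = \M_\cb(A_p(G))$;
\item[\rm (iv)] $B_p(G)$ contains the closure of $A_p(G)$ in $\M_\cb(A_p(G))$;
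\item[\rm (v)] $A_p(G)$ is closed in $\M(A_p(G))$;
\item[\rm (vi)] $A_p(G)$ is closed in $\M_\cb(A_p(G))$;
\item[\rm (vii)] $B_p(G) = \PF_{p'}(G)^\ast$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is amenable, then (ii) and (vii) hold by \cite[Theorem 6.7]{Run}. Moreover, the norms of $A_p(G)$ and $\M(A_p(G))$ then agree on $A_p(G)$ by \cite[Corollary 5.3]{Run}, which gives (v). The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) and (v) $\Rightarrow$ (vi) $\Rightarrow$ (iv) are immediate from (\ref{chain}).

Suppose that (iv) holds, and let $Z$ be the closure of $A_p(G)$ in $\M_\cb(A_p(G))$. Convergence in $Z$ or in $B_p(G)$ implies pointwise convergence. The inclusion of $Z$ in $B_p(G)$ therefore has a closed graph and is bounded. By Theorem \ref{gap}, $G$ must be amenable.

Finally, the inclusion of $\PF_{p'}(G)^\ast$ in $B_p(G)$ is the adjoint of the canonical map from the algebra $\UPF_{p'}(G)$ of universal $p'$-pseudofunctions to $\PF_{p'}(G)$ (\cite[Theorem 6.6]{Run}). If (vii) holds, this map is thus an isomorphism. By \cite{GT}, this happens only if $G$ is amenable.
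\end{proof}

\begin{remarks}
\item By (iv), every non-amenable $G$ has a completely bounded multiplier of $A_p(G)$ that vanishes at infinity and does not belong to $B_p(G)$.
\item For amenable $G$, the inclusion of $A_p(G)$ in $B_p(G)$ is an isometry. For $p=2$, this is true for every $G$. We do not know if, for $p \neq 2$, it is true only for amenable groups.
\end{remarks}

\section{The cotype of $B_p(G)$}

It remains to explain why (\ref{cotwo}) had to be replaced by Proposition \ref{rows} for $p \neq 2$. The underlying reason is that the numerical range of the flip on $\ell_q^2$ has interior points unless $q = 2$.

\begin{theorem} \label{cotype}
Let $p \in (1,\infty) \setminus \{ 2 \}$, and let $G$ be the discrete group $\bigoplus_{j=1}^\infty \ints/2\ints$ with its standard generators $e_1, e_2, \ldots$. Then, both in $A_p(G)$ and in $B_p(G)$, the sequence $(\delta_{e_j})_{j=1}^\infty$ is equivalent to the unit vector basis of $c_0$. In particular, neither space has finite cotype.
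\end{theorem}
\begin{proof}
Let $q := p'$, and choose distinct $a,b > 0$ with $a^q + b^q = 1$. For $\theta \in \reals$, the vectors
\[
  (a, be^{i\theta}) \in \ell_q(\ints/2\ints) \qquad\text{and}\qquad (a^{q-1}, b^{q-1}e^{-i\theta}) \in \ell_p(\ints/2\ints)
\]
have norm one. The coefficient function of $\lambda_q$ that they define takes the value $1$ at $0$ and the value
\[
  a^{q-1}be^{i\theta} + ab^{q-1}e^{-i\theta}
\]
at $1$. As $\theta$ varies, the latter runs through an ellipse $\Gamma$. The convex hull of $\Gamma$ contains the closed disc about $0$ of radius $\rho := |a^{q-1}b - ab^{q-1}|$, and $\rho > 0$ because $q \neq 2$.

Fix $n \in \posints$. For $z \in \comps^n$, define $u_z$ on $G$ by
\[
  u_z \left( \sum_{j \in J} e_j \right) := \prod_{j \in J} z_j \qquad (J \subset \{ 1, \ldots, n \}),
\]
and let $u_z$ vanish elsewhere. Taking tensor products of the vectors above, we see that $\| u_z \|_{A_p(G)} \leq 1$ for $z \in \Gamma^n$. Since $u_z$ is affine in each variable $z_j$ separately, the same bound holds whenever $\max_j |z_j| \leq \rho$. For $w \in \comps^n$ with $\max_j |w_j| = 1$, we have
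\[
  \sum_{j=1}^n w_j \delta_{e_j} = \frac{1}{2\pi\rho} \int_0^{2\pi} e^{-i\theta} u_{\rho e^{i\theta} w} \, d\theta.
\]
It follows that
\[
  1 \leq \left\| \sum_{j=1}^n w_j \delta_{e_j} \right\|_{B_p(G)} \leq \left\| \sum_{j=1}^n w_j \delta_{e_j} \right\|_{A_p(G)} \leq \frac{1}{\rho}.
\]
Since $\rho$ does not depend on $n$, this completes the proof.
\end{proof}

\begin{thebibliography}{G--G--K--N}
\begin{small}

\bibitem[Bo\.z]{Boz} {\sc M.\ Bo\.zejko}, Positive definite bounded matrices and a characterization of amenable groups. {\it Proc.\ Amer.\ Math.\ Soc.\/}\ {\bf 95} (1985), 357--360.

\bibitem[Daw]{Daw} {\sc M.\ Daws}, $p$-Operator spaces and Fig\`a-Talamanca--Herz algebras. {\it J.\ Operator Theory\/} {\bf 63} (2010), 47--83; arXiv:math/0611833.

\bibitem[Eym]{Eym} {\sc P.\ Eymard}, L'alg\`ebre de Fourier d'un groupe localement compact. {\it Bull.\ Soc.\ Math.\ France\/} {\bf 92} (1964), 181--236.

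\bibitem[G--G--K--N]{GGKN} {\sc E.\ Gardella}, {\sc S.\ Geffen}, {\sc J.\ Kranz}, and {\sc P.\ Naryshkin}, Classifiability of crossed products by nonamenable groups. {\it J.\ reine angew.\ Math.\/}\ {\bf 797} (2023), 285--312; arXiv:2201.03409.

\bibitem[G--T]{GT} {\sc E.\ Gardella} and {\sc H.\ Thiel}, Group algebras acting on $L^p$-spaces. {\it J.\ Fourier Anal.\ Appl.\/}\ {\bf 21} (2015), 1310--1343; arXiv:1408.6136.

\bibitem[Gla]{Gla} {\sc S.\ Glasner}, {\it Proximal Flows\/}. Lecture Notes in Mathematics 517, Springer, 1976.

\bibitem[Haa]{Haa} {\sc U.\ Haagerup}, A new look at $C^\ast$-simplicity and the unique trace property of a group. In: {\it Operator Algebras and Applications\/}, Abel Symposia 12, Springer, 2016.

\bibitem[Ken]{Ken} {\sc M.\ Kennedy}, An intrinsic characterization of $C^\ast$-simplicity. {\it Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\/}\ {\bf 53} (2020), 1105--1119.

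\bibitem[Los]{Los} {\sc V.\ Losert}, Properties of the Fourier algebra that are equivalent to amenability. {\it Proc.\ Amer.\ Math.\ Soc.\/}\ {\bf 92} (1984), 347--354.

\bibitem[Neb]{Neb} {\sc C.\ Nebbia}, Multipliers and asymptotic behaviour of the Fourier algebra of nonamenable groups. {\it Proc.\ Amer.\ Math.\ Soc.\/}\ {\bf 84} (1982), 549--554.

\bibitem[Rud]{Rud} {\sc W.\ Rudin}, Some theorems on Fourier coefficients. {\it Proc.\ Amer.\ Math.\ Soc.\/}\ {\bf 10} (1959), 855--859.

\bibitem[Run]{Run} {\sc V.\ Runde}, Representations of locally compact groups on $\QSL_p$-spaces and a $p$-analog of the Fourier--Stieltjes algebra. {\it Pacific J.\ Math.\/}\ {\bf 221} (2005), 379--397; arXiv:math/0402018.

\bibitem[T-J]{TJ} {\sc N.\ Tomczak-Jaegermann}, The moduli of smoothness and convexity and the Rademacher averages of the trace classes $S_p$ $(1 \leq p < \infty)$. {\it Studia Math.\/}\ {\bf 50} (1974), 163--182.

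\end{small}
\end{thebibliography}
\end{document}
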